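\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title{The Critical Dimension for Wang's Conjecture Is Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang conjectured that, on a compact $n$-manifold with nonnegative Ricci curvature and boundary principal curvatures at least $1$, positive solutions of
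\[
\begin{cases}
\Delta u=0,&\text{in }M,\\
\partial_\nu u+\lambda u=u^q,&\text{on }\partial M,
\end{cases}
\]
are constant for $1<q\le\frac n{n-2}$ and $0<\lambda\le\frac1{q-1}$, apart from one family on the unit ball. We prove that for $n\ge10$ this is false for \emph{every} such pair $(q,\lambda)$. Ten is the first dimension in which this happens. For $3\le n\le9$ the conjecture is false for every $\lambda$ as soon as $q$ exceeds an explicit subcritical exponent. We also show that these manifolds satisfy a uniform Sobolev trace inequality with some exponent above $2$ exactly when $n\le9$, and a uniform logarithmic Sobolev trace inequality exactly when $n\le10$.
\end{abstract}

\section{Introduction and main results}

Denote by $\M_n$ the class of compact connected Riemannian manifolds $(M^n,g)$ with nonempty smooth boundary such that
\[
\Ric_g\ge0,\qquad h\ge g|_{\partial M}.
\]
Here $h(X,Y)=g(\nabla_X\nu,Y)$ and $\nu$ is the outer unit normal. We study
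\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u=0,&\text{in }M,\\
\partial_\nu u+\lambda u=u^q,&\text{on }\partial M,
\end{cases}
\end{equation}
in the range
\begin{equation}\label{eq:range}
1<q\le q_*:=\frac n{n-2},\qquad 0<\lambda\le\frac1{q-1}.
\end{equation}
Wang's conjecture \cite[Conjecture 1]{Wang} asserts that for $M\in\M_n$ all positive solutions are constant, except when $M$ is the Euclidean unit ball and $(q,\lambda)=(q_*,\frac{n-2}2)$. Its model is the theorem of Bidaut-V\'eron and V\'eron \cite{BVV} for closed manifolds. It would give sharp Sobolev trace inequalities on $\M_n$, and through them the bound $|\partial M|\le|S^{n-1}|$.

The conjecture is true for surfaces \cite{GHW} and on the ball \cite{GW,GL}. Guo, Hang and Wang \cite{GHW} proved it under nonnegative sectional curvature when $n\le8$ and $q\le\frac{4n}{5n-9}$. Under the Ricci assumption, Cai \cite{Cai} proved it for a restricted set of parameters $(n,q,\lambda)$.

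Two kinds of counterexamples are known. Let $\sigma_j(M)$ be the $j$th nonzero Steklov eigenvalue. The constant solution is unstable if $\lambda(q-1)>\sigma_1(M)$, and manifolds in $\M_n$ with $\sigma_1<1$ were found in \cite{SWW,GH}. Jiang and Sun \cite{JS} noted that these disprove the conjecture. They also constructed convex Euclidean counterexamples for $(q,\lambda)$ near $(q_*,\frac{n-2}2)$. Both kinds lie near the upper edge of \eqref{eq:range}. Instability cannot reach small $\lambda$, because Escobar \cite{Escobar} proved for $n\ge3$ that
\begin{equation}\label{eq:escobar}
\Ric_g\ge0,\quad h\ge\kappa\,g|_{\partial M}>0
\qquad\Longrightarrow\qquad \sigma_1(M)>\kappa/2 .
\end{equation}
These results leave open the possibility that only the threshold $\frac1{q-1}$ needs correcting. We therefore ask:
\begin{quote}
Given $n$ and $q$, does uniqueness hold on all of $\M_n$ once $\lambda$ is small enough?
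\end{quote}

We show that it does not in general. From now on $n\ge3$, and
\[
q_n:=\frac{\sqrt{(n-1)(3n-5)}-n+3}{n-2}\quad(3\le n\le10),
\qquad q_n:=1\quad(n\ge11).
\]
Then $q_n<q_*$ in all dimensions, $q_3=2\sqrt2$, and $q_{10}=1$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $q_0\in(q_n,q_*]$ and $\lambda_0>0$. There is a smooth metric on the closed $n$-ball with positive Ricci curvature, all principal curvatures greater than $1$, and $\sigma_1>1$, for which \eqref{eq:problem} has a nonconstant positive smooth solution whenever
\[
q_0\le q\le q_*,\qquad \lambda_0\le\lambda\le\frac1{q-1}.
\]
In particular, if $n\ge10$, Wang's conjecture is false for every pair $(q,\lambda)$ in \eqref{eq:range}.
\end{theorem}

Below dimension ten a part of the conjecture survives. The next statement is of the kind proved by Cai \cite{Cai}. We claim no novelty for it, and include its short proof because the same computation is needed when $n=10$. For $3\le n\le9$, let $p_n-1$ be the positive root of $4(n-2)\tau^2+6(n-3)\tau=10-n$.

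\begin{proposition}\label{prop:unique}
Let $3\le n\le9$, $1<q<p_n$ and $0<\lambda\le\frac12\min\{\frac1{q-1},\,n-1\}$. On every $M\in\M_n$, positive solutions of \eqref{eq:problem} are constant.
\end{proposition}

\begin{corollary}
Wang's conjecture holds for at least one pair $(q,\lambda)$ if and only if $n\le9$.
\end{corollary}

Next we determine the dimensions in which the inequalities behind the conjecture hold with some constant. Set
\[
d\mu=\frac{dA}{|\partial M|},\qquad
\|u\|_p=\|u\|_{L^p(\partial M,\mu)},\qquad
\E(u)=\frac1{|\partial M|}\int_M|\nabla u|^2\,dV,
\]
and $\Ent(u^2)=\int_{\partial M}u^2\log(u^2/\|u\|_2^2)\,d\mu$. The conjecture predicts $\|u\|_{q+1}^2\le(q-1)\E(u)+\|u\|_2^2$ and, in the limit $q\to1$, $\Ent(u^2)\le2\E(u)$. We say that an inequality holds \emph{uniformly} if a single constant $C$ works for all $M\in\M_n$ and all $u\in H^1(M)$.

\begin{theorem}\label{thm:ineq}
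Let $n\ge3$.
\begin{enumerate}[(i)]
\item The Sobolev trace inequality
\begin{equation}\label{eq:sobolev}
\|u\|_{q+1}^2\le C\bigl(\E(u)+\|u\|_2^2\bigr)
\end{equation}
holds uniformly for some $q>1$ if and only if $n\le9$. It never holds uniformly when $q>q_n$.
\item The logarithmic Sobolev trace inequality $\Ent(u^2)\le C\,\E(u)$ holds uniformly if and only if $n\le10$. In that case one can take $C=12$.
\item If $n\ge11$, there is a constant $C_n$ such that for every $j$ some $M\in\M_n$ satisfies $1<\sigma_1(M)\le\sigma_j(M)\le C_n$.
\end{enumerate}
\end{theorem}

For $3\le n\le9$ we do not decide what happens when $p_n\le q\le q_n$. The approximate values of the exponents are as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$n$&3&4&5&6&7&8&9\\
\midrule
$p_n$&2.323&1.569&1.316&1.190&1.114&1.063&1.027\\
$q_n$&2.828&1.791&1.442&1.266&1.160&1.089&1.038\\
$q_*$&3&2&1.667&1.5&1.4&1.333&1.286\\
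\bottomrule
\end{tabular}
\end{center}
Our examples have small boundary area, so they do not decide whether $|\partial M|\le|S^{n-1}|$. They do show that the critical trace inequality from which Wang derived this bound is false with any constant, in every dimension $n\ge3$.

The examples are thin convex tubes around a geodesic with arclength parameter $y$. The cross-section has width proportional to $y^\beta$ in $n-2$ directions, and a much smaller width proportional to $y^\alpha$ in the remaining direction. Convexity with $\alpha>1$ requires negative curvature in that direction. The other directions can compensate for it if
\begin{equation}\label{eq:admissible}
0<\beta<1<\alpha\le2,\qquad \alpha(\alpha-1)<(n-2)\,\beta(1-\beta).
\end{equation}
A function supported at scale $y$ then has Steklov quotient of order $y^{\alpha-2}$, so concentration costs almost nothing when $\alpha$ is close to $2$. Since $\beta(1-\beta)\le\frac14$, this can be arranged exactly when $n-2\ge8$. Balancing a convex warping function against concave ones is a familiar device, used for instance in the metric horns of Cheeger and Colding \cite{CC}. Here it is applied to the thickness of a domain, and the main point is to keep the principal curvatures bounded below over arbitrarily many scales.

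Section \ref{sec:tubes} constructs the tubes. Section \ref{sec:solutions} proves Theorem \ref{thm:main} and the negative assertions of Theorem \ref{thm:ineq}. Section \ref{sec:positive} proves the positive assertions.

\section{Uniformly convex tubes around a geodesic}\label{sec:tubes}

In this section $k=n-2$, and $(\alpha,\beta)$ is a fixed pair satisfying \eqref{eq:admissible}. Choose $\theta\in(0,1)$ so small that
\[
b_1:=\alpha(\alpha-1)+\theta,\qquad b_2:=\beta(1-\beta)-\theta
\]
satisfy $kb_2>b_1$. Put
\[
f(\zeta)=\frac{\cosh(T\zeta)}{\cosh T},
\]
where $T$ is so large that $f(\frac12)\le\frac\theta{10}$ and $\frac T2\tanh\frac T2\ge\frac{10}\theta$. Treating $|\zeta|\le\frac12$ and $|\zeta|\ge\frac12$ separately, we obtain the first of the relations
\begin{equation}\label{eq:f}
10f\le\theta(1+\zeta f'),\qquad |f'|\le Tf,\qquad f''=T^2f .
\end{equation}

There are two further parameters: $r\in(0,\frac18]$, and a number $\eps>0$ that is chosen after $r$. The constants $c,C>0$ depend only on $n,\alpha,\beta,\theta,T$. Constants implicit in $O(\cdot)$ may also depend on $r$, but not on $\eps$.

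Use coordinates $(y,x,z)\in(0,\infty)\times\R^k\times\R$ and write $X=(x,z)$. Near the axis $X=0$ define
\[
g=N^2dy^2+g_L,\qquad
N=1+\frac{b_1z^2-b_2|x|^2}{2y^2},\qquad
g_L=\frac{|dX|^2}{(1+L|X|^2/4)^2},\qquad L=\frac{2b_1}{r^2}.
\]
The metric $g_L$ has constant curvature $L$.

\begin{lemma}\label{lem:ricci}
The Ricci curvature of $g$ is positive near the segment $\{r\le y\le1,\ X=0\}$.
\end{lemma}

\begin{proof}
The slices $\{y=\text{const}\}$ are totally geodesic, with unit normal $e_0=N^{-1}\partial_y$. Hence, for $Y$ tangent to a slice,
\[
\Ric(e_0,e_0)=-\frac{\Delta_{g_L}N}N,\qquad
\Ric(e_0,Y)=0,\qquad
\Ric(Y,Y)=kL|Y|^2-\frac{\nabla^2_{g_L}N(Y,Y)}N .
\]
On the segment, $\Ric(e_0,e_0)=(kb_2-b_1)y^{-2}>0$ and $\Ric(Y,Y)\ge(kL-b_1y^{-2})|Y|^2\ge b_1r^{-2}|Y|^2$. The lemma follows by continuity.
\end{proof}

Introduce new coordinates $(y,\xi,\zeta)$ by
\[
x=\eps\,y^\beta\xi,\qquad z=\eps^2y^\alpha\zeta,
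\]
and define
\[
\psi(y)=y^2+\frac{r^2}{y^2},\qquad
\Phi=\psi(y)+|\xi|^2+f(\zeta),\qquad
M=\{\Phi\le1\}.
\]
In the new coordinates $\Phi$ is independent of $\eps$ and has positive definite Euclidean Hessian. Its minimum is $2r+f(0)<1$. So $M$ is a fixed compact convex set with smooth boundary, diffeomorphic to the closed ball, on which
\[
r<y<1,\qquad|\xi|<1,\qquad|\zeta|<1 .
\]
By Lemma \ref{lem:ricci}, $\Ric_g>0$ on $M$ for small $\eps$.

In the original coordinates, $\partial_z\Phi=\eps^{-2}y^{-\alpha}f'(\zeta)$, $\partial_x\Phi=O(\eps^{-1})$ and $\partial_y\Phi=O(1)$. Therefore, on $M$,
\begin{equation}\label{eq:gradient}
\eps^2|\nabla\Phi|_g=y^{-\alpha}|f'(\zeta)|+O(\eps).
\end{equation}
What matters in the next estimate is that its constant is independent of $r$.

\begin{lemma}\label{lem:convex}
For $\eps$ small enough, depending on $r$, all principal curvatures of $\partial M$ with respect to $g$ are at least $\theta\eps^2/(4T)$.
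\end{lemma}

\begin{proof}
Let $v=(\dot y,\dot\xi,\dot\zeta)$ be tangent to $\partial M$, with $\dot y^2+|\dot\xi|^2+\dot\zeta^2=1$, and set $s=\dot y/y$. Dots denote derivatives at time zero along the $g$-geodesic with initial velocity $v$. We have $x,\dot x=O(\eps)$ and $z,\dot z=O(\eps^2)$. In particular,
\begin{equation}\label{eq:length}
g(v,v)=y^2s^2+O(\eps^2).
\end{equation}
Write $g_L=e^{2\omega}|dX|^2$. The geodesic equations are
\begin{align*}
N\ddot y&=-N_y\dot y^2-2(D_XN\cdot\dot X)\,\dot y,\\
\ddot X&=e^{-2\omega}N\dot y^2D_XN-2(D\omega\cdot\dot X)\dot X+|\dot X|^2D\omega .
\end{align*}
Since $D\omega$ is a bounded multiple of $X$, they give
\[
\ddot y=O(\eps^2),\qquad
\ddot x=-b_2s^2x+O(\eps^3),\qquad
\ddot z=b_1s^2z+O(\eps^4).
\]
Differentiating $x=\eps y^\beta\xi$ and $z=\eps^2y^\alpha\zeta$ twice and using the definitions of $b_1,b_2$, we find
\[
\ddot\xi=\theta s^2\xi-2\beta s\dot\xi+O(\eps^2),\qquad
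\ddot\zeta=\theta s^2\zeta-2\alpha s\dot\zeta+O(\eps^2).
\]
As $\nabla^2\Phi(v,v)=\ddot\Phi$, it follows that
\begin{align*}
\nabla^2\Phi(v,v)={}&\bigl(y^2\psi''+2\theta|\xi|^2+\theta\zeta f'\bigr)s^2+2|\dot\xi|^2+f''\dot\zeta^2\\
&-4\beta s\,\xi\cdot\dot\xi-2\alpha sf'\dot\zeta+O(\eps^2).
\end{align*}
Tangency means $2\xi\cdot\dot\xi=-y\psi's-f'\dot\zeta$. Substituting this gives
\begin{equation}\label{eq:hessian}
\begin{split}
\nabla^2\Phi(v,v)={}&\bigl(y^2\psi''+2\beta y\psi'+2\theta|\xi|^2+\theta\zeta f'\bigr)s^2\\
&+2|\dot\xi|^2+f''\dot\zeta^2-2(\alpha-\beta)sf'\dot\zeta+O(\eps^2).
\end{split}
\end{equation}
Here
\[
y^2\psi''+2\beta y\psi'=(2+4\beta)y^2+(6-4\beta)\frac{r^2}{y^2}\ge2\theta\psi,
\]
and by \eqref{eq:f},
\[
2(\alpha-\beta)|sf'\dot\zeta|\le4Tf\,|s\dot\zeta|\le\tfrac12f''\dot\zeta^2+8fs^2 .
\]
On $\partial M$ we have $\psi+|\xi|^2=1-f$. So, once the mixed term in \eqref{eq:hessian} is absorbed, the coefficient of $s^2$ is at least
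\[
2\theta(1-f)+\theta\zeta f'-8f\ \ge\ 2\theta+\theta\zeta f'-10f\ \ge\ \theta,
\]
again by \eqref{eq:f}. Thus
\[
\nabla^2\Phi(v,v)\ge\theta s^2+2|\dot\xi|^2+\tfrac12f''(0)\,\dot\zeta^2+O(\eps^2).
\]
The quadratic form on the right is uniformly positive definite. Together with \eqref{eq:length}, this shows that for small $\eps$
\[
\nabla^2\Phi(v,v)\ge\frac\theta{2y^2}\,g(v,v).
\]
On the other hand $|f'|\le T$, $y<1$ and $\alpha\le2$, so \eqref{eq:gradient} gives $|\nabla\Phi|_g\le2T\eps^{-2}y^{-2}$ for small $\eps$. Since $h=\nabla^2\Phi/|\nabla\Phi|_g$ on $T\partial M$, the lemma follows.
\end{proof}

We now rescale the metric and record all that is needed later.

\begin{proposition}\label{prop:tubes}
For every $r\in(0,\frac18]$ there is a smooth metric on the closed $n$-ball $M$ with the following properties.
\begin{enumerate}[(i)]
\item $\Ric>0$, all principal curvatures are at least $2$, $\sigma_1(M)>1$, and $|\partial M|\le|S^{n-1}|$.
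\item For each $\rho\in[2r,\frac14]$ there is a smooth function $u_\rho:M\to[0,1]$, supported in $\{\rho<y<2\rho\}$, such that
\begin{equation}\label{eq:test}
c\rho^{1+k\beta}\le\mu\{u_\rho=1\}\le\mu\{u_\rho\ne0\}\le C\rho^{1+k\beta},
\qquad
\E(u_\rho)\le C\rho^{k\beta+\alpha-1}.
\end{equation}
\end{enumerate}
The constants $c$ and $C$ are independent of $r$ and $\rho$.
\end{proposition}

\begin{proof}
We take the metric $\kappa^2g$, where $\kappa=\theta\eps^2/(8T)$ and $\eps$ is small. The first three assertions of (i) follow from Lemmas \ref{lem:ricci} and \ref{lem:convex} and from \eqref{eq:escobar}.

We compute volume and area for $g$. First,
\begin{equation}\label{eq:volume}
dV_g=\bigl(1+O(\eps^2)\bigr)\,\eps^{k+2}y^{k\beta+\alpha}\,dy\,d\xi\,d\zeta .
\end{equation}
Let $dS$ and $D\Phi$ be the Euclidean area element and gradient in the coordinates $(y,\xi,\zeta)$. Then $dA_g$ equals $|\nabla\Phi|_g\,|D\Phi|^{-1}dS$ times the density in \eqref{eq:volume}. By \eqref{eq:gradient},
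\[
\eps^{-k}dA_g=\Bigl(y^{k\beta}\frac{|f'(\zeta)|}{|D\Phi|}+O(\eps)\Bigr)dS .
\]
The quotient $|f'|/|D\Phi|$ is the Jacobian of the projection of $\partial M$ to the $(y,\xi)$-space. This projection is two-to-one almost everywhere onto $\{\psi+|\xi|^2\le1-f(0)\}$. Hence, uniformly over intervals $I\subset(0,\infty)$,
\begin{equation}\label{eq:area}
\eps^{-k}\bigl|\partial M\cap\{y\in I\}\bigr|_g
=2|B^k|\int_Iy^{k\beta}\bigl(1-f(0)-\psi(y)\bigr)_+^{k/2}\,dy+O(\eps).
\end{equation}
The quantity $1-f(0)-\psi$ is at most $1$ everywhere. It is at least $\frac25$ on $[2r,\frac12]$, an interval containing $[\frac14,\frac12]$. So $c\eps^k\le|\partial M|_g\le C\eps^k$ for small $\eps$. In particular the area for $\kappa^2g$ tends to zero with $\eps$, which completes (i).

Fix $\varphi\in C_c^\infty((1,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac54,\frac74]$, and set $u_\rho=\varphi(y/\rho)$. Rescaling does not change $\mu$. The bounds on $\mu$ in \eqref{eq:test} therefore follow from \eqref{eq:area}, once the error there is small compared with $r^{1+k\beta}$. Finally, \eqref{eq:volume} shows that for the metric $\kappa^2g$
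\[
\E(u_\rho)=\frac1{\kappa\,|\partial M|_g}\int_M|\nabla u_\rho|_g^2\,dV_g
\le\frac{C\eps^{k+2}\rho^{k\beta+\alpha-1}}{\kappa\,\eps^k}
\le C\rho^{k\beta+\alpha-1}. \qedhere
\]
\end{proof}

\section{Nonconstant positive solutions on the tubes}\label{sec:solutions}

We first choose the exponents of the tube. As before, $k=n-2$.

\begin{lemma}\label{lem:exponents}
If $q>q_n$, there is a pair $(\alpha,\beta)$ satisfying \eqref{eq:admissible} and
\begin{equation}\label{eq:gain}
k\beta+\alpha-1>\frac{2(1+k\beta)}{q+1}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:gain} says that $\ell(\alpha,\beta):=(q+1)\alpha+k(q-1)\beta$ exceeds $q+3$. If $n\ge11$, take $(\alpha,\beta)=(2,\frac12)$.

Suppose $n\le10$. The last inequality in \eqref{eq:admissible} describes the interior of the ellipse
\[
\bigl(\alpha-\tfrac12\bigr)^2+k\bigl(\beta-\tfrac12\bigr)^2=\tfrac{k+1}4 .
\]
Put $R^2=(q+1)^2+k(q-1)^2$ and consider the point of this ellipse given by
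\[
\alpha=\frac12+\frac{(q+1)\sqrt{k+1}}{2R},\qquad
\beta=\frac12+\frac{(q-1)\sqrt{k+1}}{2R}.
\]
It satisfies $\frac12<\beta<1<\alpha<2$, where the last inequality uses $k\le8$. With $\tau=q-1$, at this point
\[
2(\ell-q-3)=R\sqrt{k+1}-\bigl(6-(k-1)\tau\bigr).
\]
This is positive, because
\[
(k+1)R^2-\bigl(6-(k-1)\tau\bigr)^2=4\bigl((n-2)q^2+2(n-3)q-2(n+1)\bigr)
\]
and $q_n$ is the larger root of the polynomial on the right. Any sufficiently close point inside the ellipse has the required properties.
\end{proof}

Given $q>q_n$, choose $(\alpha,\beta)$ by Lemma \ref{lem:exponents} and apply Proposition \ref{prop:tubes} with $\rho=2r$. By \eqref{eq:test} and \eqref{eq:gain},
\begin{equation}\label{eq:collapse}
\frac{\E(u_\rho)+\|u_\rho\|_2^2}{\|u_\rho\|_{q+1}^2}
\le C\,\frac{\rho^{k\beta+\alpha-1}+\rho^{1+k\beta}}{\rho^{2(1+k\beta)/(q+1)}}
\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

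\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:collapse} with $q=q_0$, we can fix a manifold $M$ from Proposition \ref{prop:tubes} on which
\[
\lambda_0^{-1}\E(u_\rho)+\|u_\rho\|_2^2<\|u_\rho\|_{q_0+1}^2 .
\]
Let $q$ and $\lambda$ be as in the theorem, and set
\[
J(u)=\E(u)+\lambda\|u\|_2^2,\qquad
Q=\inf\bigl\{J(u):u\in H^1(M),\ \|u\|_{q+1}=1\bigr\}.
\]
Since $J^{1/2}$ is an equivalent norm on $H^1(M)$, the trace theorem gives $Q>0$. Since $\mu$ is a probability measure, $\|u_\rho\|_{q+1}\ge\|u_\rho\|_{q_0+1}$. Consequently
\begin{equation}\label{eq:below}
Q<\lambda=J(1).
\end{equation}

We claim that $Q$ is attained. For $q<q_*$ this follows from compactness of the trace embedding. For $q=q_*$ we use the sharp trace inequality of Li and Zhu \cite{LZ}, which holds on every smooth compact manifold with boundary of dimension $n\ge3$. In our normalization it reads
\[
\|v\|_{q_*+1}^2\le S\,\E(v)+C_M\|v\|_2^2,\qquad
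S=\frac2{n-2}\Bigl(\frac{|\partial M|}{|S^{n-1}|}\Bigr)^{1/(n-1)},
\]
with $C_M$ depending on the manifold. We have $SQ<1$, because $|\partial M|\le|S^{n-1}|$ and $Q<\lambda\le\frac{n-2}2$. Take a minimizing sequence $u_i\rightharpoonup u$ and put $v_i=u_i-u$. Then $\|v_i\|_2\to0$ and $Q=J(u)+\E(v_i)+o(1)$. The Brezis--Lieb lemma gives $1=\|u\|_{q+1}^{q+1}+\|v_i\|_{q+1}^{q+1}+o(1)$. Hence
\[
Q\le Q\|u\|_{q+1}^2+Q\|v_i\|_{q+1}^2+o(1)\le J(u)+SQ\,\E(v_i)+o(1).
\]
It follows that $\E(v_i)\to0$, so $u$ is a minimizer.

Replacing $u$ by $|u|$, we obtain a nonnegative weak solution of $\Delta u=0$, $\partial_\nu u+\lambda u=Qu^q$. Weak $H^1$ solutions of this problem are classical for $q\le q_*$; the critical case is Cherrier's regularity theorem \cite{Cherrier}. The strong maximum principle and the Hopf lemma give $u>0$ on $M$, and then $u$ is smooth. By \eqref{eq:below}, $u$ is not constant. The function $Q^{1/(q-1)}u$ solves \eqref{eq:problem}.
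\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}: the negative assertions and part (iii)]
By \eqref{eq:collapse}, inequality \eqref{eq:sobolev} does not hold uniformly for any $q>q_n$. When $n\ge10$ this covers all $q>1$.

Let $n\ge11$ and take $(\alpha,\beta)=(2,\frac12)$. Now \eqref{eq:test} gives
\begin{equation}\label{eq:rayleigh}
\E(u_\rho)\le C_n\|u_\rho\|_2^2\qquad\text{for all }\rho\in[2r,\tfrac14].
\end{equation}
By Jensen's inequality,
\[
\Ent(u_\rho^2)\ge\|u_\rho\|_2^2\,\log\frac1{\mu\{u_\rho\ne0\}}.
\]
Taking $\rho=2r\to0$, we see that $\Ent(u_\rho^2)/\E(u_\rho)\to\infty$.

For (iii), take $r=2^{-j-3}$. The $j+1$ functions $u_\rho$ with $\rho=2^{-2},\dots,2^{-j-2}$ have disjoint supports and nonzero traces, and they satisfy \eqref{eq:rayleigh}. The min-max principle gives $\sigma_j(M)\le C_n$.
\end{proof}

\section{Uniqueness and trace inequalities in dimensions at most ten}\label{sec:positive}

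The positive results rest on a weighted Bochner identity of the type used in \cite{BVV,GHW,Cai}. We write $\nabla^T$ for the gradient along $\partial M$ and $H=\operatorname{tr}h$.

\begin{lemma}\label{lem:bochner}
Let $M\in\M_n$. Suppose that $u=e^w$ is smooth and harmonic, and that $\partial_\nu w=\chi(w)$ on $\partial M$ for a smooth function $\chi$. For $\tau\ge0$ put
\[
\gamma=\frac{4n+2+2(n+1)\tau}{5n-1},\qquad t=\gamma-2\tau,\qquad
D=\frac{10-n-6(n-3)\tau-4(n-2)\tau^2}{5n-1}.
\]
Then
\begin{equation}\label{eq:bochner}
D\int_Me^{tw}|\nabla w|^4
\le\int_{\partial M}e^{tw}\Bigl[(2\chi'-2\tau\chi-1)|\nabla^Tw|^2-(n-1+\gamma\chi)\chi^2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $P=|\nabla w|^2$, so that $\Delta w=-P$, and consider the vector field
\[
Z=e^{tw}\bigl(\nabla_{\nabla w}\nabla w-(\Delta w)\nabla w-\gamma P\,\nabla w\bigr).
\]
Bochner's formula gives
\[
e^{-tw}\diver Z=|\nabla^2w|^2+\Ric(\nabla w,\nabla w)+(t-2\gamma)\nabla^2w(\nabla w,\nabla w)+(1-\gamma)(t-1)P^2 .
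\]
Where $P>0$, write $\nabla^2w(\nabla w,\nabla w)=aP^2$. The trace of $\nabla^2w$ on $(\nabla w)^\perp$ is then $-(1+a)P$, and so
\[
e^{-tw}\diver Z\ge\Bigl[a^2+\frac{(1+a)^2}{n-1}-(\gamma+2\tau)a+(1-\gamma)(\gamma-2\tau-1)\Bigr]P^2 .
\]
The minimum of the bracket over $a\in\R$ is
\[
\frac1{n-1}+(1-\gamma)(\gamma-2\tau-1)-\frac{n-1}{4n}\Bigl(\gamma+2\tau-\frac2{n-1}\Bigr)^2,
\]
which equals $D$ for our choice of $\gamma$. Hence $\diver Z\ge De^{tw}P^2$. This also holds where $P=0$.

On the boundary,
\begin{align*}
e^{-tw}\langle Z,\nu\rangle={}&\chi'|\nabla^Tw|^2-h(\nabla^Tw,\nabla^Tw)-\chi\Delta_{\partial M}w-H\chi^2\\
&-\gamma\chi\bigl(|\nabla^Tw|^2+\chi^2\bigr).
\end{align*}
Integration by parts on $\partial M$ gives
\[
-\int_{\partial M}e^{tw}\chi\,\Delta_{\partial M}w=\int_{\partial M}e^{tw}(\chi'+t\chi)|\nabla^Tw|^2 .
\]
Now \eqref{eq:bochner} follows from the divergence theorem and the bounds $h\ge g$ and $H\ge n-1$.
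\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique} and completion of Theorem \ref{thm:ineq}(i)]
Apply Lemma \ref{lem:bochner} with $\tau=q-1$ and $\chi(w)=e^{\tau w}-\lambda$. Since $q<p_n$, we have $D>0$. This forces $\tau<\frac32$, and hence $\gamma<2$. Therefore
\[
2\chi'-2\tau\chi-1=2\tau\lambda-1\le0,\qquad n-1+\gamma\chi\ge n-1-2\lambda\ge0 .
\]
By \eqref{eq:bochner}, $w$ is constant.

For these $q$ and $\lambda$ the exponent is subcritical. So the infimum $Q$ from the proof of Theorem \ref{thm:main} is attained on any $M\in\M_n$, by a multiple of a positive solution of \eqref{eq:problem}. That solution is constant, so $Q=\lambda$. In other words, $\|u\|_{q+1}^2\le\lambda^{-1}\E(u)+\|u\|_2^2$ for all $u\in H^1(M)$.
\end{proof}

When $n=10$, the coefficient $D$ is nonnegative only for $\tau=0$. This still allows a logarithmic nonlinearity, provided that $\chi$ is bounded below.

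\begin{proof}[Completion of Theorem \ref{thm:ineq}(ii)]
Let $n\le10$ and $M\in\M_n$. For $u\in H^1(M)$ define
\begin{align*}
\mathcal I(u)&=\int_{\partial M}\bigl(u^2-\log(1+u^2)\bigr)\,d\mu,\\
\mathcal N(u)&=4\E(u)+\|u\|_2^2-\int_{\partial M}u^2\log(1+u^2)\,d\mu .
\end{align*}
We minimize $\mathcal I$ on $\mathcal A=\{u\ne0:\mathcal N(u)\le0\}$, a set which contains all large constants.

Let $\delta=\frac1{2(n-2)}$. For $u\in\mathcal A$,
\begin{equation}\label{eq:nehari}
4\E(u)+\|u\|_2^2\le C_\delta\|u\|_{2+\delta}^{2+\delta}\le C_\delta\|u\|_2\,\|u\|_{2+2\delta}^{1+\delta}.
\end{equation}
The trace embedding into $L^{2+2\delta}(\partial M)$ is compact. The first inequality in \eqref{eq:nehari} therefore bounds $\|u\|_{2+\delta}$ away from zero on $\mathcal A$. Along a minimizing sequence $\|u\|_2$ is bounded, since $\mathcal I(u)\ge\frac12\|u\|_2^2-1$. As $1+\delta<2$, \eqref{eq:nehari} then bounds the sequence in $H^1(M)$. A weak limit $u$ belongs to $\mathcal A$ and is a minimizer, and we may take $u\ge0$.

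We must have $\mathcal N(u)=0$, for otherwise a slightly smaller multiple of $u$ would lower $\mathcal I$. It follows that
\[
d\mathcal I(u)[u]=-d\mathcal N(u)[u]=2\int_{\partial M}\frac{u^4}{1+u^2}\,d\mu>0 .
\]
The Lagrange multiplier rule thus gives $d(\mathcal I+\mathcal N)(u)=0$, that is,
\[
\Delta u=0\quad\text{in }M,\qquad
4\,\partial_\nu u=u\bigl(\log(1+u^2)-1\bigr)\quad\text{on }\partial M .
\]
The nonlinearity is smooth and subcritical, so $u$ is smooth. It is positive by the maximum principle and the Hopf lemma.

Apply Lemma \ref{lem:bochner} with $\tau=0$ and $\chi(w)=\frac14(\log(1+e^{2w})-1)$. Here $D\ge0$, $0<\gamma\le1$, $2\chi'<1$ and $\chi>-\frac14$. So \eqref{eq:bochner} forces $\chi(w)=0$ on $\partial M$. Hence $u^2\equiv e-1$, and
\[
\min_{\mathcal A}\mathcal I=e-2>\tfrac12 .
\]

If $\|v\|_2^2=\frac12$, then $\mathcal I(v)\le\frac12$, so $v\notin\mathcal A$ and $\mathcal N(v)>0$. Consequently
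\[
\Ent(v^2)=\int_{\partial M}v^2\log(2v^2)\,d\mu\le4\E(v)+(1+\log2)\|v\|_2^2 .
\]
By homogeneity, the resulting bound for $\Ent(v^2)$ holds for every $v\in H^1(M)$.

Finally, let $u\in H^1(M)$ be arbitrary and put $v=u-\int_{\partial M}u\,d\mu$. Rothaus's lemma \cite{Rothaus}, valid on any probability space, states that $\Ent(u^2)\le\Ent(v^2)+2\|v\|_2^2$. By \eqref{eq:escobar}, $\|v\|_2^2\le2\E(u)$. Altogether,
\[
\Ent(u^2)\le\bigl(4+2(3+\log2)\bigr)\E(u)\le12\,\E(u). \qedhere
\]
\end{proof}

\end{document}
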